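\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dl}{D_{\log}^{(\lambda)}}
\newcommand{\dln}{D_{\log}^{(\lambda,N)}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\detreg}{\operatorname{det}_{\mathrm{reg}}}

\title{Zeta Spectral Triples by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of the paper \emph{Zeta Spectral
Triples} by Connes, Consani and Moscovici. The theorem attaches to the ground
state of the truncated Weil quadratic form a selfadjoint operator whose
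regularized determinant is, up to an exponential factor, the Fourier transform
of that state. We obtain the selfadjointness from one integration by parts, and
the identification with the Fourier transform from a second one. No matrix
element of the Weil form is computed. The same two identities show, with no
assumption of simplicity or parity, that some ground state has a Fourier
transform with only real zeros.

\medskip\noindent
\textbf{Mathematics Subject Classification 2020.} 11M06, 11M55, 47B25, 58B34.
\end{abstract}

\section{Introduction}

Our starting point is the construction by A.~Connes, C.~Consani and
H.~Moscovici \cite{CCM} of selfadjoint operators, built from the primes
$p\leq\lambda^2$, whose first eigenvalues match numerically the first zeros of
$\zeta(\frac12+is)$. This construction continues \cite{CC} and relies on the
analogue, due to Connes and W.~van Suijlekom \cite{CS}, of a corollary of the
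Carath\'eodory--Fej\'er theorem.

Let $\lambda>1$ and $N\in\N$. Let $\dl=-iu\partial_u$ act in
$L^2([\lambda^{-1},\lambda],du/u)$ with periodic boundary conditions, and let
$E_N$ be the span of its $2N+1$ eigenfunctions of lowest frequency. We write
$QW_\lambda^N$ for the Weil form on $E_N$ and $\delta_N$ for the Dirichlet
kernel, viewed also as a linear form. A function is \emph{even} if it is
invariant under $u\mapsto u^{-1}$, and
$\widehat f(z)=\int_{\lambda^{-1}}^{\lambda}f(u)u^{-iz}\,du/u$. The result
which we reprove is Theorem~1.1 (also stated as Theorem~5.10) of \cite{CCM}.

\begin{theorem}\label{main}
Suppose that the lowest eigenvalue $\epsilon_N$ of $QW_\lambda^N$ is simple,
with an even eigenvector $\xi$. Then one can normalize $\xi$ by
$\delta_N(\xi)=1$, and the following hold.\newline
$(i)$~The operator $\dln=\dl-\vert\dl\xi\rangle\langle\delta_N\vert$ induces a
selfadjoint operator, denoted by the same symbol, in $E'_N\oplus E_N^\perp$.
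Here $E'_N=E_N/\C\xi$ carries the inner product
$QW_\lambda^N-\epsilon_N\langle\,\cdot\mid\cdot\,\rangle$.\newline
$(ii)$~For all $z\in\C$ one has
$\detreg(\dln-z)=-i\,\lambda^{-iz}\,\widehat\xi(z)$.\newline
$(iii)$~The function $\widehat\xi$ is entire. Its zeros are real and form,
with their multiplicities, the spectrum of $\dln$.
\end{theorem}

The proof in \cite{CCM}, which follows \cite{CS}, goes through the matrix of
the Weil form. One computes the convolutions of the basis functions, finds
off-diagonal entries of the shape $(b_m-b_n)/(m-n)$, and deduces a rank two
formula for the commutator of this matrix with $\dl$. Parity then gives the
image of $\dl\xi$ under the matrix, and one checks that the perturbation
cancels the commutator. For $(ii)$, the determinant and the Fourier transform
are computed separately as sums of partial fractions and then compared. The
matrix argument is still the one invoked in the recent paper \cite{ACL}.

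We replace these steps by the following observation. Each class in
$E_N/\C\xi$ contains exactly one function vanishing at the end points, and on
such a function $\dln$ is plain differentiation. The Weil form depends only on
the convolution $f^**g$, in which a derivative passes from one factor to the
other when there are no boundary terms. This is $(i)$. For $(ii)$ one solves
$(\dl-z)g=\xi$. The boundary value of $g$ is the ratio of the perturbed and
unperturbed determinants, by Cramer's rule, and it gives $\widehat\xi(z)$, by
integration by parts.

Two earlier results are close to this approach. M.~Suzuki
\cite[Lemma~6.1]{Su} uses the symmetry of differentiation on test functions for
the untruncated Weil form, shifted so as to be strictly positive. The theory of
selfadjoint extensions then leads him to a different family of entire functions
with real zeros. Our identity \eqref{sym} is the counterpart in $E_N$ of that
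symmetry. Y.~Shi \cite[Theorem~4.1]{Sh} describes the quotient operator on a
fixed complement of $\C\xi$, by means of a Hermitian matrix pencil. The point
of the present note is that integration by parts on such a complement already
gives the selfadjointness, so that neither matrices nor extension theory are
needed.

In Section~\ref{prelim} we prove the two integration by parts identities, and
in Section~\ref{weil} we apply the first one to the Weil form.
Section~\ref{triples} contains the proof of Theorem~\ref{main}. It uses no
result from the papers above, and the only theorem quoted is the Poisson
summation formula. Finally, Section~\ref{outlook} shows what remains true
without the hypotheses on $\epsilon_N$ and $\xi$.

\section{Preliminaries}\label{prelim}

\subsection{The space $E_N$}

Let $L=2\log\lambda$. We use the variable $x=\log(\lambda u)$, so that the
Hilbert space is $L^2([0,L],dx)$ and the symmetry $u\mapsto u^{-1}$ is
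$x\mapsto L-x$. Inner products are antilinear in the first variable. The
operator $D:=\dl$ is $-i\partial_x$. It has the orthonormal basis of
eigenvectors $V_n(x)=L^{-1/2}e^{2\pi inx/L}$, $n\in\Z$, with eigenvalues
$2\pi n/L$. The space $E_N$ is spanned by the $V_n$ with $|n|\leq N$, and $D$
is the direct sum of its restrictions to $E_N$ and $E_N^\perp$.

The Dirichlet kernel is $\delta_N=L^{-1/2}\sum_{|n|\leq N}V_n$. The linear form
$\delta_N(f):=\langle\delta_N\mid f\rangle$ vanishes on $E_N^\perp$, and
\begin{equation}\label{delta}
\delta_N(f)=f(0)=f(L),\qquad\forall f\in E_N.
\end{equation}
We let $K_N\subset E_N$ be the hyperplane of functions vanishing at the end
points.

\subsection{Integration by parts}

We extend functions on $[0,L]$ by $0$. The convolution on $\R_+^*$, read in the
variable $y=\log u$, and the Fourier transform are then given by
\[
(f^**g)(y)=\int_\R\overline{f(x-y)}\,g(x)\,dx,\qquad
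\widehat f(z)=\lambda^{iz}\int_0^Lf(x)e^{-izx}\,dx.
\]

\begin{lem}\label{parts}
$(i)$~For $f,g\in K_N$ one has $(Df)^**g=f^**(Dg)$.\newline
$(ii)$~Let $g\in E_N$, $z\in\C$ and $f=(D-z)g$. Then
\[
-i\,\lambda^{-iz}\widehat f(z)=(1-e^{-iLz})\,\delta_N(g).
\]
\end{lem}

\begin{proof}
$(i)$~Since $f$ and $g$ vanish at the end points, their extensions by $0$ are
Lipschitz functions on $\R$ with compact support. The difference of the two
sides at $y$ is therefore
\[
i\int_\R\partial_x\Big(\overline{f(x-y)}\,g(x)\Big)\,dx=0.
\]
$(ii)$~Integrate $-if(x)e^{-izx}=-\partial_x\big(g(x)e^{-izx}\big)$ over
$[0,L]$ and use \eqref{delta}.
\end{proof}

\section{The Weil quadratic form $QW_\lambda^N$}\label{weil}

For $f,g\in E_N$ the function $f^**g$ has compact support. It is Lipschitz,
being the convolution of a bounded function with a function of bounded
variation. By definition $QW_\lambda^N(f,g)=\Psi(f^**g)$, where
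\begin{align*}
\Psi(h)={}&\int_\R h(y)\,(e^{y/2}+e^{-y/2})\,dy
-\sum_{n\geq2}\frac{\Lambda(n)}{\sqrt n}\big(h(\log n)+h(-\log n)\big)\\
&-(\log4\pi+\gamma)\,h(0)
-\int_0^\infty\frac{e^{y/2}\big(h(y)+h(-y)\big)-2h(0)}{e^y-e^{-y}}\,dy,
\end{align*}
with $\Lambda$ the von Mangoldt function and $\gamma$ Euler's constant. All we
use of this formula is that $\Psi$ is linear, real and even, which makes
$QW_\lambda^N$ hermitian. Let $\epsilon_N$ be its lowest eigenvalue and put
\[
Q(f,g):=QW_\lambda^N(f,g)-\epsilon_N\langle f\mid g\rangle
=\Psi(f^**g)-\epsilon_N\,(f^**g)(0).
\]
The form $Q$ is positive semidefinite on $E_N$. Its radical, which is the set
of $f$ with $Q(f,f)=0$, is the eigenspace of $\epsilon_N$. Since $Q(f,g)$
depends only on $f^**g$, Lemma~\ref{parts}~$(i)$ gives
\begin{equation}\label{sym}
Q(Df,g)=Q(f,Dg),\qquad\forall f,g\in K_N.
\end{equation}
The next lemma is the only place where parity enters.

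\begin{lem}\label{normal}
If $\epsilon_N$ is simple, with an even eigenvector $\xi$, then
$\delta_N(\xi)\neq0$.
\end{lem}

\begin{proof}
The function $D\xi$ is odd, so $D\xi\in K_N$ by \eqref{delta}. If also
$\xi\in K_N$, then \eqref{sym} gives $Q(D\xi,D\xi)=Q(\xi,D^2\xi)=0$, whence
$D\xi\in\C\xi$. But an eigenfunction of $D$ vanishes nowhere on $[0,L]$.
\end{proof}

\section{The spectral triples}\label{triples}

In this section we assume the hypotheses of Theorem~\ref{main} and use
Lemma~\ref{normal} to normalize $\delta_N(\xi)=1$.

\subsection{The perturbed scaling operator}

One has $E_N=K_N\oplus\C\xi$, the component of $f$ in $K_N$ being
$f_0=f-\delta_N(f)\xi$. On $E_N$ the definition of $\dln$ reads $\dln f=Df_0$.
Thus $\dln$ preserves $E_N$, agrees with $D$ on $K_N$ and annihilates $\xi$.
We let $A$ be the operator which it induces in $E'_N=E_N/\C\xi$.

\begin{prop}\label{key}
$(i)$~The operator $A$ is selfadjoint for the inner product $Q$ on
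$E'_N$.\newline
$(ii)$~Let $z\notin\Spec D$ and $g=(D-z)^{-1}\xi\in E_N$. Then
$\Det(A-z)=\delta_N(g)\,\Det(D|_{E_N}-z)$.
\end{prop}

\begin{proof}
$(i)$~The radical of $Q$ is $\C\xi$. Hence $Q$ is an inner product on $E'_N$
and, by \eqref{sym},
\[
Q(\dln f,g)=Q(Df_0,g_0)=Q(f_0,Dg_0)=Q(f,\dln g),\qquad\forall f,g\in E_N.
\]
$(ii)$~Let $B$ be the endomorphism of $E_N$ which equals $D-z$ on $K_N$ and
fixes $\xi$. It induces $A-z$ on $E_N/\C\xi$, so $\Det B=\Det(A-z)$. The
endomorphism $(D-z)^{-1}B$ is the identity on $K_N$ and sends $\xi$ to
$g=g_0+\delta_N(g)\xi$, so its determinant is $\delta_N(g)$.
\end{proof}

\subsection{The regularized determinant}

Since $\delta_N$ vanishes on $E_N^\perp$, the operator induced by $\dln$ in
$E'_N\oplus E_N^\perp$ is
\begin{equation}\label{sum}
S=A\oplus D|_{E_N^\perp}.
\end{equation}
For $z\notin\Spec S$ its regularized determinant is defined by
\[
\detreg(S-z)=\exp\big(-\partial_s\zeta_S(0;z)\big),\qquad
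\zeta_S(s;z)=\sum_\mu(\mu-z)^{-s}.
\]
The sum runs over the eigenvalues with multiplicity, and is continued
analytically from $\Re s>1$. As in \cite[\S5.5]{CCM}, the spectral cut is
$(-1)^{-s}=e^{-i\pi s}$. This means that $\arg(\mu-z)$ tends to $0$ as
$\mu\to+\infty$ and to $\pi$ as $\mu\to-\infty$. The remaining choices do not
matter, since a single term contributes the factor $\mu-z$ whatever its
argument. For $z\in\Spec S$ the determinant is $0$.

The next lemma amounts to the classical value $1-e^{-iLz}$ of
$\detreg(D-z)$, see \cite{De}. For completeness we derive it from Lipschitz's
formula \eqref{lip}, which we obtain by Poisson summation as in \cite{KR}.

\begin{lem}\label{reg}
For all $z\in\C$, the singularities on the right being removable, one has
\begin{equation}\label{ratio}
\detreg(S-z)=\Det(A-z)\,\frac{1-e^{-iLz}}{\Det(D|_{E_N}-z)}.
\end{equation}
The zeros of this entire function, with multiplicities, are the eigenvalues
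of $S$.
\end{lem}

\begin{proof}
The function $1-e^{-iLz}$ has simple zeros, exactly at the eigenvalues of $D$.
Hence the right hand side is entire, with the stated zeros.

Let first $\Im z<0$, so that one can take $0<\arg(\mu-z)<\pi$ for all real
$\mu$. The Poisson formula
$\sum_{\mu\in\Spec D}\int h(x)e^{i\mu x}dx=L\sum_{k\in\Z}h(kL)$ holds when $h$
is continuous and both $h$ and its Fourier transform are $O(|x|^{-c})$ at
infinity for some $c>1$ \cite[Ch.~VII, Cor.~2.6]{SW}. For $\Re s>1$ take
$h(x)=x^{s-1}e^{-izx}\,1_{x>0}$. Then
$\int h(x)e^{i\mu x}dx=\Gamma(s)e^{i\pi s/2}(\mu-z)^{-s}$, and we get
\begin{equation}\label{lip}
\zeta_D(s;z)=\frac{e^{-i\pi s/2}L^s}{\Gamma(s)}\sum_{k\geq1}k^{s-1}e^{-ikLz}.
\end{equation}
This is entire in $s$. As $1/\Gamma(s)=s+O(s^2)$, its derivative at $s=0$ is
$-\log(1-e^{-iLz})$. One passes from $\zeta_D$ to $\zeta_S$ by removing the
finitely many terms which come from $D|_{E_N}$ and adding those which come
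from $A$. This proves \eqref{ratio} for $\Im z<0$.

For any $z\notin\Spec S$, the binomial expansion gives, locally uniformly in
$(s,z)$,
\[
(\mu-z)^{-s}=(\mu+i)^{-s}+s(z+i)(\mu+i)^{-s-1}+O(|\mu|^{-\Re s-2}),
\qquad|\mu|\to\infty.
\]
Since $\zeta_S(s;-i)$ is entire, summing over $\mu$ continues $\zeta_S(s;z)$ to
$\Re s>-1$ and shows that $\detreg(S-z)$ is holomorphic on the connected set
$\C\setminus\Spec S$. So \eqref{ratio} holds on this set, while both sides
vanish on $\Spec S$.
\end{proof}

\subsection{Spectrum and determinant of $\dln$}

\begin{proof}[Proof of Theorem~\ref{main}]
The normalization is given by Lemma~\ref{normal}.\newline
$(i)$~The first summand in \eqref{sum} is selfadjoint by
Proposition~\ref{key}~$(i)$. The second is the restriction of the selfadjoint
operator $D$ to a spectral subspace.\newline
$(ii)$~Let $z\notin\Spec D$ and $g=(D-z)^{-1}\xi$. By Lemma~\ref{reg},
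Proposition~\ref{key}~$(ii)$ and Lemma~\ref{parts}~$(ii)$,
\[
\detreg(S-z)=(1-e^{-iLz})\,\delta_N(g)=-i\,\lambda^{-iz}\,\widehat\xi(z).
\]
The equality of the outer terms extends to all $z$ by continuity.\newline
$(iii)$~By $(ii)$ and Lemma~\ref{reg}, $\widehat\xi$ is entire and its zeros,
with multiplicities, are the eigenvalues of $S$. They are real by $(i)$.
\end{proof}

\section{Outlook}\label{outlook}

The proof applies unchanged to any hermitian form on $E_N$ which is a linear
function of $f^**g$. It does not decide whether $\epsilon_N$ is simple with an
even eigenvector. However, these hypotheses are not needed if one only wants a
ground state whose Fourier transform has real zeros. The argument below adapts
the classical device of dividing out a non-real zero, which is familiar for
orthogonal polynomials and in the spaces of de~Branges \cite{dB}.

A non-zero element of $E_N$ is $e^{-2\pi iNx/L}$ times a polynomial of degree
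at most $2N$ in $e^{2\pi ix/L}$. Its order of vanishing at $x=0$ therefore lies
between $0$ and $2N$.

\begin{prop}
Let $\lambda>1$ and $N\in\N$ be arbitrary. Among the eigenvectors of
$QW_\lambda^N$ for its lowest eigenvalue, let $\xi$ have the largest order of
vanishing at $x=0$. Then all the zeros of $\widehat\xi$ are real.
\end{prop}

\begin{proof}
Suppose that $\widehat\xi(z)=0$ with $z\notin\R$, and let $g=(D-z)^{-1}\xi$.
By Lemma~\ref{parts}~$(ii)$ one has $g\in K_N$, so $Q(g,Dg)$ is real by
\eqref{sym}. Taking imaginary parts in
\[
0=Q(g,\xi)=Q(g,Dg)-z\,Q(g,g)
\]
gives $Q(g,g)=0$. Thus $g$ is also an eigenvector for $\epsilon_N$. It vanishes
at $0$ to some order $k\geq1$, and $\xi=-ig'-zg$ then vanishes to order exactly
$k-1$. This contradicts the choice of $\xi$.
\end{proof}

\end{document}
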